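\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\To}{\Rightarrow}
\newcommand{\maps}{\colon}
\newcommand{\Gray}{{\rm Gray}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}

\title{The coherence problem for tetracategories is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely presented group is a retract of the group of constraint automorphisms of a $3$-cell in a finitely generated free tetracategory, which may be taken to be a monoidal tricategory. Consequently, no algorithm decides which diagrams of constraint $4$-cells commute in Trimble's tetracategories. For tricategories the same question is settled by comparing braids, so four is the first dimension in which it is undecidable.
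\end{abstract}

\section{Introduction}

A weak higher category comes with constraint cells, and the first question about them is which of their diagrams commute. We show that for tetracategories this question is as complicated as combinatorial group theory. Informally, the result is this:
\begin{center}
\emph{Every finitely presented group occurs among the constraint cells\\ of a free tetracategory.}
\end{center}
The group is not imposed by relations. It arises from the ways of rearranging a single pasting diagram.

We first describe the problem and its solution in lower dimensions. We then state our results, compare them with earlier work, and explain the construction.

\subsection{The Coherence Problem}

The cells of a pasting diagram are described by a \emph{computad}. This is a list of generators, each having as source and target a composite of generators of lower dimension. Consider the free weak $n$-category on a finite computad with no generators of dimension $n$. Its $n$-cells are built entirely from the structure in the definition of weak $n$-category, and we call them \textbf{constraint cells}. Two of them are equal precisely when they agree under every interpretation of the generators in every weak $n$-category. The \textbf{coherence problem} in dimension $n$ is to decide, from expressions for two parallel constraint $n$-cells, whether they are equal.

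\subsection{Bicategories and Tricategories}

In dimension two, parallel constraint cells are always equal~\cite{MaPa}. In dimension three, this remains true when the generators form a globular set~\cite[Chapter 10]{Gu}. It fails for general computads, because doubly degenerate tricategories give braided monoidal categories~\cite{GPS,JoSt}. However, a constraint $3$-cell moves the generating $2$-cells of its source along a braid, and this is the only obstruction.

\begin{theorem}\label{braids}
In the free tricategory on a computad with generators of dimension at most two, parallel $3$-cells are equal if and only if they have the same braid. In particular, the coherence problem for tricategories is decidable.
\end{theorem}

We do not claim this criterion as new. A result of this kind for interchangers in $\Gray$-categories is stated by Schelstraete~\cite[Appendix A]{Sch}, who expects it to be known to experts. We include a short proof in Appendix~\ref{appendix}.

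\subsection{Tetracategories}

Trimble defined tetracategories in 1995~\cite{Tr}. We follow the account of Hoffnung~\cite{Ho}, who calls a one-object tetracategory a \emph{monoidal tricategory}, and who lists a coherence theorem among the missing parts of the theory. The lower dimensions suggest looking for a computable invariant to take the place of the braid. There is no such invariant.

\begin{theorem}\label{main}
Let $G$ be a finitely presented group. There is a tetracategory, freely generated by one object and finitely many cells of dimensions $1$, $2$ and $3$, and a $3$-cell $D$ in it, such that $G$ is a retract of the group $\Aut(D)$ of invertible constraint $4$-cells from $D$ to itself.
\end{theorem}

\begin{corollary}\label{undecidable}
The coherence problem for tetracategories is undecidable. It is already undecidable for the automorphisms of one fixed cell in one fixed finitely generated free monoidal tricategory.
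\end{corollary}

\begin{corollary}\label{universal}
There is a single $3$-cell in a finitely generated free tetracategory whose group of constraint automorphisms contains every finitely presented group.
\end{corollary}

\begin{corollary}\label{finite}
There is a diagram of constraint $4$-cells which does not commute in general, but commutes in every tetracategory in which the automorphism group of each $3$-cell is finite or is a group of finite matrices over a field.
\end{corollary}

These results do not depend on the particular form of Trimble's axioms (see Remark~\ref{robust}). They leave room for a strictification theorem, and for a theorem that all diagrams commute when the generators form a globular set. They show that neither would lead to a test for the commutativity of general diagrams of constraint cells.

\subsection{Related Work}

Cohen~\cite{Co} proved that coherence problems are undecidable when the theory is part of the input, by placing the relations of a monoid among its axioms. Here the axioms are fixed and no relations may be added.

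The \emph{word problem} for a free higher category is a different problem, in which generators of the top dimension are allowed. Makkai~\cite{Mak} solved it for strict $\omega$-categories. Delpeuch and Vicary~\cite{DeVi} showed that for $\Gray$-categories it is at least as hard as recognizing the unknot. For semi-strict $4$-categories, and a first step towards their coherence theory, see Bourke and Lobbia~\cite{BoLo}.

The closest precedent for our method is in concurrency theory. Ziemia\'nski~\cite{Zi} realized every connected finite homotopy type as a component of the space of executions of a program with semaphores. From his work we take the idea of cutting out a complex by rationing a shared resource. Our task is to find such a resource inside a free higher category.

\subsection{Sheets, Rungs, and Zigzags}

Picture a tensor product of $2$-cells in a monoidal tricategory as a stack of parallel \emph{sheets}, each carrying a string diagram. On a sheet we draw one wire with several zigzags, made from a cup and a cap. No triangle identities are imposed, so zigzags can slide along the wire but cannot be created or destroyed.

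We also add pairs of generators $a_j,b_j$, called \emph{rungs}, which pass through all of the sheets. A constraint cell can reverse the order in which $a_j$ and $b_j$ are applied. We arrange the wire so that one of the two orders traps a zigzag between the rungs. A wire with $m-1$ zigzags then prevents $m$ specified pairs from all being in that order. With enough sheets, the permitted orders are the faces of a prescribed simplicial complex, and loops in the complex become constraint automorphisms.

\subsection{Organization of Paper}

Section~\ref{sec-free} collects what we need about monoidal tricategories. Section~\ref{sec-computad} associates a finite computad to a simplicial complex $K$. Section~\ref{sec-family} maps the fundamental group of $K$ to a group of constraint cells, and Section~\ref{sec-model} constructs a retraction. The main results are deduced in Section~\ref{sec-proofs}. Appendix~\ref{appendix} treats dimension three.

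\section{Free and Strict Monoidal Tricategories}\label{sec-free}

\subsection{Conventions}

Tricategories are algebraic tricategories in the sense of~\cite{Gu}. We regard a $\Gray$-category as a tricategory, and a $2$-category as a $\Gray$-category with only identity $3$-cells. Cells are composed in diagrammatic order. Juxtaposition denotes composition along an object, including whiskering, and a semicolon denotes composition along a $1$-cell. Functors are composed in the usual order, using $\circ$.

We use the coherence theorem of Gordon, Power and Street in the following form~\cite{GPS,Gu}. For each tricategory $\T$ there are a $\Gray$-category $\mathcal G$ and trifunctors $\Lambda\maps\T\to\mathcal G$ and $\Lambda'\maps\mathcal G\to\T$ such that $\Lambda'\circ\Lambda$ is equivalent to the identity.

A monoidal tricategory has an underlying tricategory $\T$ and a trifunctor $\otimes\maps\T\times\T\to\T$. \emph{From now on we number cells by their dimension in $\T$.} Thus the cell $D$ of Theorem~\ref{main} will be a $2$-cell, and its automorphisms will be $3$-cells.

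\subsection{Two Classes of Monoidal Tricategories}

As in~\cite{Ho}, the equivalences in Trimble's definition come with specified inverse data. The definition is then essentially algebraic: it lists operations on composable cells, and equations between them. A \textbf{strict morphism} is a map preserving all the operations. In particular, one can freely adjoin a cell with a given source and target.

\begin{definition}
A monoidal tricategory is \textbf{finitely generated free} if it is obtained from the initial one by freely adjoining finitely many cells of dimension at most two.
\end{definition}

A strict morphism out of such a structure is the same as a choice of images for the generators, compatible with their sources and targets.

\begin{definition}
A \textbf{strictly monoidal $\Gray$-category} is a monoid in the category of $\Gray$-categories and $\Gray$-functors, with respect to the cartesian product.
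\end{definition}

A strictly monoidal $\Gray$-category is a monoidal tricategory. Its tensor product and unit are strict trifunctors satisfying the associative and unit laws as equations, and we take all remaining data to be identities. In a $\Gray$-category, the unit constraints and the interchangers involving an identity $2$-cell are identities. Hence every cell in Trimble's $K_6$ and $U_{5,i}$ axioms is an identity, and the axioms hold.

\subsection{Inserting an Endomorphism of a Unit}

Let $F\maps S\to\T$ be a trifunctor from a $2$-category to a tricategory, and let $r\maps 1_{FA}\To 1_{FA}$ be a $2$-cell of $\T$. For $1$-cells $u\maps X\to A$ and $v\maps A\to Y$ of $S$, define $\langle u,r,v\rangle$ to be the composite
\[
F(uv)\Longrightarrow (Fu\;1_{FA})\,Fv\overset{(1r)1}{\Longrightarrow}(Fu\;1_{FA})\,Fv\Longrightarrow F(uv).
\]
The outer arrows are the equivalences formed from the composition constraint of $F$, a unit constraint of $\T$, and their adjoint inverses. All three factors are pseudonatural in $(u,v)\in S(X,A)\times S(A,Y)$, so the composite is too.

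\begin{proposition}\label{insertion}
Given also $r'\maps 1_{FA'}\To 1_{FA'}$, there is an invertible modification
\[
\langle u,r,vw\rangle\,;\langle uv,r',w\rangle\;\cong\;\langle uv,r',w\rangle\,;\langle u,r,vw\rangle
\]
in the variables $(u,v,w)\in S(X,A)\times S(A,A')\times S(A',Y)$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be this product of categories. To a bicategory $\mathcal B$, assign the category of pseudofunctors $\mathcal I\to\mathcal B$ and isomorphism classes of pseudonatural transformations. This assignment preserves finite products. It takes pseudofunctors to functors, pseudonatural equivalences to natural isomorphisms, and invertible modifications to equations.

Applied to the hom-bicategories of $S$ and $\T$, it therefore gives bicategories $S^{\mathcal I}$ and $\T^{\mathcal I}$ and a pseudofunctor $S^{\mathcal I}\to\T^{\mathcal I}$. Their axioms come from the invertible modifications in the definitions of tricategory and trifunctor.

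The projections $u,v,w$ are $1$-cells of $S^{\mathcal I}$, and $r,r'$ give constant $2$-cells of $\T^{\mathcal I}$. By coherence for pseudofunctors and the interchange law in $\T^{\mathcal I}$, both sides of the formula are the conjugate of $(Fu)\,r\,(Fv)\,r'\,(Fw)$ by the canonical isomorphism with $F(uvw)$. Their equality in $\T^{\mathcal I}$ is the assertion.
\end{proof}

\section{The Computad of a Simplicial Complex}\label{sec-computad}

\subsection{Zigzags and Cuts}

A \textbf{step} in a free $2$-category is a whiskered generating $2$-cell. Recall that every $2$-cell is a composite of steps, and that two sequences of steps have the same composite exactly when they are related by \textbf{exchanges}
\[
(u\,g\,v\,s'\,w)\,;(u\,t\,v\,g'\,w)\;\longleftrightarrow\;(u\,s\,v\,g'\,w)\,;(u\,g\,v\,t'\,w).
\]
Here $g\maps s\To t$ and $g'\maps s'\To t'$ are generators. We call $g$ the \emph{left} generator of the exchange.

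\begin{definition}
The \textbf{zigzag $2$-category} $Z$ is freely generated by
\begin{itemize}
\item objects $L$ and $R$,
\item $1$-cells $x\maps L\to R$ and $y\maps R\to L$,
\item a \textbf{cup} $1_R\To yx$ and a \textbf{cap} $xy\To 1_L$.
\end{itemize}
\end{definition}

Fix $k\geq0$ and think of a wire with $k$ zigzags. Number its two ends and its turning points $0,1,\ldots,2k+1$ along the wire, so that the caps are odd and the cups are even. We describe the horizontal cross-sections of this wire.

\begin{definition}
A \textbf{cut} is a subset $I\subseteq\{0,\ldots,2k+1\}$ which contains $0$, omits $2k+1$, and contains both neighbors of each of its odd elements. A \textbf{run} of $I$ is a maximal interval which is either contained in $I$ (an \textbf{inner} run) or disjoint from $I$ (an \textbf{outer} run).
\end{definition}

The least and greatest cuts are $\bot=\{0\}$ and $\top=\{0,\ldots,2k\}$. Label inner runs by $L$ and outer runs by $R$. Let $W(I)\maps L\to R$ be the word $xyx\cdots x$ with one letter between each two consecutive runs. The runs of $I$ then correspond to the factorizations $W(I)=uv$.

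Suppose that $I$ and $I'=I\sqcup\{m\}$ are cuts. If $m$ is odd, the outer run $\{m\}$ disappears, and this gives a step $W(I)\To W(I')$ applying a cap. If $m$ is even, an inner run $\{m\}$ appears, and this gives a step applying a cup. Any two maximal chains between given cuts differ by transposing consecutive insertions, and each transposition is an exchange. Thus $W$ is a functor from the poset of cuts to $Z(L,R)$.

A \textbf{marked cut} is a pair $(I,\rho)$ consisting of a cut and one of its runs. Write $(I,\rho)\leq(I',\rho')$ if $I\subseteq I'$ and the runs $\rho,\rho'$ are of the same kind and intersect. In that case $\rho\subseteq\rho'$ for inner runs and $\rho\supseteq\rho'$ for outer runs, so this is a partial order.

\begin{lemma}\label{cuts}
\leavevmode
\begin{enumerate}
\item Every sequence of steps with composite $W(I\subseteq I')$ comes from a maximal chain of cuts from $I$ to $I'$.
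\item If $(I,\rho)\leq(I',\rho')$, with factorizations $uv$ and $u'v'$, then $W(I\subseteq I')=fg$ for $2$-cells $f\maps u\To u'$ and $g\maps v\To v'$ depending functorially on the inequality. Two marked runs in a fixed order give, in the same way, a functorial splitting into three factors refining both of these splittings.
\item Suppose that $I'=I\sqcup\{m\}$, and that its step has the form $fv$ or $ug$ with respect to the factorizations given by runs $\rho$ of $I$ and $\rho'$ of $I'$. Then $(I,\rho)\leq(I',\rho')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that the sequences coming from chains are closed under exchanges. Suppose that $m$ is inserted and then $m'$. If they are neighbors, then $m$ is even, and the cap at $m'$ consumes a letter created by the cup at $m$. No exchange applies in this case.

Otherwise the insertions can be transposed, which gives an exchange. Two consecutive steps admit a second exchange only if the first has empty target, the second has empty source, and these are at the same place. This cannot happen, since a cap leaves an occurrence of $L$ while a cup needs an occurrence of $R$.

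(2) Choose $m\in\rho\cap\rho'$ and follow the run containing $m$ along a maximal chain. The insertions below $m$ compose to $f$, and those above $m$ compose to $g$. Neither the choice of $m$ nor the choice of chain affects the result. The runs in a chain of marked cuts have a common point, which gives functoriality. For two marks, choose two points.

(3) Suppose that the step is $fv$. Then both runs meet $\{m+1,\ldots,2k+1\}$, on which $I$ and $I'$ agree, and each is followed by the same number of runs. So they are of the same kind and intersect. The other case is symmetric.
\end{proof}

\subsection{Sheets and Rungs}

Fix a connected finite simplicial complex $K$ with vertex set $\{1,\ldots,n\}$. We identify $K$ with its poset of nonempty faces, and write $|K|$ for its realization. Let $J_1=\{1,\ldots,n\}$, and let $J_2,\ldots,J_N$ be the nonempty sets of vertices which are not faces.

\begin{definition}
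The \textbf{sheets} of $K$ are the following free $2$-categories:
\begin{itemize}
\item the \textbf{clock} $C_0$, generated by objects $U,V,L_j,R_j$ and $1$-cells $U\to L_j\to R_j\to V$ with composite $h_j$, for $0\leq j\leq n$, together with $2$-cells $h_{j-1}\To h_j$ for $1\leq j\leq n$;
\item the mirror image $C_1$ of $Z$, in which $1$-cells are reversed and words are read backwards;
\item a copy $C_i$ of $Z$ for each $2\leq i\leq N$.
\end{itemize}
In sheet $i\geq1$ we use cuts with $k=k_i:=|J_i|-1$. We put $S=C_0\times\cdots\times C_N$.
\end{definition}

\begin{definition}
The \textbf{rungs} of index $j$ are two symbols $a_j$ and $b_j$, for $1\leq j\leq n$. When $j\in J_i$, one of them is \textbf{inner} in sheet $i$ and the other is \textbf{outer}. The inner one is $a_j$ if $i=1$, and $b_j$ if $i\geq2$.

Each rung $r$ determines an object $A_r$ of $S$. Its clock coordinate is $L_j$ for $r=a_j$ and $R_j$ for $r=b_j$. Its coordinate in sheet $i\geq1$ is $R$ if $r$ is outer in that sheet, and $L$ in all other cases.
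\end{definition}

\subsection{The Free Monoidal Tricategory}

Let $\T_0$ be the free monoidal tricategory on the disjoint union of the generators of $C_0,\ldots,C_N$, with a bracketing chosen for each $h_j$.

\begin{proposition}\label{lift}
For each $i$ there is a trifunctor $H_i\maps C_i\to\T_0$ with the following property. Let $e$ be a strict trifunctor from $\T_0$ to a $\Gray$-category having $C_i$ as a coproduct summand. If $e$ sends each generator of $C_i$ to itself, then $e\circ H_i$ sends every cell of $C_i$ to itself.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the free $\Gray$-category on the generators of $C_i$. The quotient $\pi\maps\Gamma\to C_i$ is bijective on objects and $1$-cells and surjective on $2$-cells. By Proposition~\ref{thin}, two $2$-cells with the same image are joined by exactly one $3$-cell. A choice of lift for each $2$-cell therefore extends to a trifunctor $\pi'\maps C_i\to\Gamma$ with $\pi\circ\pi'=1$.

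Choose $\Lambda\maps\T_0\to\mathcal G$ and $\Lambda'\maps\mathcal G\to\T_0$ as in the coherence theorem. Define a $\Gray$-functor $\theta\maps\Gamma\to\mathcal G$ by applying $\Lambda$ to the generators. To give each generating $2$-cell the required source and target, compose its image with constraint equivalences of $\Lambda$. Put $H_i=\Lambda'\circ\theta\circ\pi'$.

The only equivalences in $C_i$ are identities, because lengths of words and numbers of steps are additive. Since $e\circ\Lambda'\circ\Lambda$ is equivalent to $e$, it follows that the two agree on the generators of $C_i$. For the same reason, $e\circ\Lambda'$ sends the correcting equivalences to identities, and the trifunctor $e\circ\Lambda'\circ\theta\maps\Gamma\to C_i$ is strict. This trifunctor agrees with $\pi$ on generators, so it equals $\pi$. Composing with $\pi'$ gives the result.
\end{proof}

\begin{definition}
Let $F\maps S\to\T_0$ be the trifunctor $H_0\times\cdots\times H_N$ followed by the iterated tensor product, bracketed from the left. The monoidal tricategory $\T_K$ is obtained from $\T_0$ by freely adjoining a $2$-cell
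\[ r\maps 1_{FA_r}\To 1_{FA_r} \]
for each rung $r$. We also write $F$ for the composite trifunctor $S\to\T_K$.
\end{definition}

By construction, $\T_K$ is finitely generated free. Let $W_\bot=(h_0,x,\ldots,x)$ and $W_\top=(h_n,x,\ldots,x)$. These are parallel $1$-cells of $S$, whose source and target we call $X$ and $Y$.

\section{A Family of Constraint Cells}\label{sec-family}

We state the result of this section first, and then construct its ingredients.

\begin{theorem}\label{family}
There is a family of $2$-cells in $\T_K$, consisting of
\begin{itemize}
\item a finite poset $\PP$, given in Definition~\ref{poset},
\item a monotone map $\tau\maps\PP\to K$ which is a homotopy equivalence, by Proposition~\ref{homotopytype},
\item a functor $D$ from $\PP$ to the groupoid of $2$-cells $FW_\bot\To FW_\top$ and invertible $3$-cells, given in Proposition~\ref{functor}.
\end{itemize}
For each $p\in\PP$, these determine a homomorphism $\pi_1|K|\to\Aut(D(p))$.
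\end{theorem}

\begin{proof}
A functor from a poset to a groupoid factors through the fundamental groupoid of the nerve. The cited propositions therefore give $\pi_1|K|\cong\pi_1(\PP,p)\to\Aut(D(p))$.
\end{proof}

\subsection{The Parameter Poset}

\begin{definition}\label{poset}
An element $p$ of $\PP$ consists of
\begin{itemize}
\item faces $\sigma\subseteq\tau$ of $K$,
\item for each $i\geq1$ and $j\in J_i$, a nonempty interval $B_{ij}=[\lambda_{ij},\mu_{ij}]$ in $\{0,\ldots,2k_i\}$ with even endpoints,
\end{itemize}
subject to the following condition. Call $j\in J_i$ \textbf{tight} in sheet $i$ if either $i=1$ and $j\notin\sigma$, or $i\geq2$ and $j\in\tau$. Put $\nu_{ij}=\mu_{ij'}$, where $j'$ is the predecessor of $j$ in $J_i$, and put $\nu_{ij}=0$ if there is no predecessor. We require
\[ \nu_{ij}\leq\lambda_{ij},\qquad\text{with strict inequality if $j$ is tight in sheet $i$.} \]
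We write $p\leq p'$ if $\sigma'\subseteq\sigma$, $\tau\subseteq\tau'$, and $B_{ij}\subseteq B'_{ij}$ for all $i,j$.
\end{definition}

The intended meaning is that $b_j$ precedes $a_j$ for $j\in\sigma$, that $a_j$ precedes $b_j$ for $j\notin\tau$, and that both orders are available otherwise. The intervals record the positions of the inner rungs among the zigzags. Note that if $p\leq p'$, an index which is tight for $p$ is tight for $p'$.

\begin{proposition}\label{homotopytype}
The map $\tau\maps\PP\to K$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
We use Quillen's Theorem A~\cite{Qu}: a map of posets is a homotopy equivalence if the preimages of all principal up-sets, or of all principal down-sets, are contractible. We also use that pointwise comparable monotone maps are homotopic.

Let $Q$ be the poset of pairs $(\sigma,\tau)$, ordered as above. The pairs with $\tau\subseteq\tau_0$ are contracted by
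\[ (\sigma,\tau)\leq(\sigma,\tau_0)\geq(\tau_0,\tau_0). \]
Hence $Q\to K$ is a homotopy equivalence.

Now fix $c=(\sigma,\tau)\in Q$. The preimage in $\PP$ of the up-set of $c$ deforms onto the fiber over $c$, by $(c',B)\mapsto(c,B)$. This fiber is a product with one factor for each sheet $i\geq1$, and we contract each factor.

At most $k_i$ indices are tight in sheet $i$. For $i=1$ this is because $\sigma$ is nonempty, and for $i\geq2$ it is because $J_i\not\subseteq\tau$. Let $\ell_j$ be twice the number of tight indices not exceeding $j$. The intervals $B_{ij}=\{\ell_j\}$ form an element of the factor, and every element satisfies $\lambda_{ij}\geq\ell_j$. Take the indices $j\in J_i$ in increasing order, and deform the $j$th interval by
\[ B_{ij}\subseteq[\ell_j,\mu_{ij}]\supseteq\{\ell_j\}. \]
Once the earlier intervals have been replaced by the singletons $\{\ell_{j'}\}$, these operations preserve the required inequalities and are monotone. They contract the factor, so $\PP\to Q$ is a homotopy equivalence.
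\end{proof}

\subsection{Positions of the Rungs}

For $p\in\PP$, $i\geq1$ and $0\leq j\leq n$, define
\[
I_{ij}=\{0\}\cup\bigcup_{j'\in J_i,\ j'\leq j}B_{ij'},
\qquad
W_j=\bigl(h_j,W(I_{1j}),\ldots,W(I_{Nj})\bigr).
\]
Each $I_{ij}$ is a cut, since the intervals have even endpoints. Each $W_j$ is a functor $\PP\to S(X,Y)$. The functor $W_0$ is constant at $W_\bot$, and the inclusions $I_{in}\subseteq\top$ give a natural transformation $W_n\To W_\top$.

\begin{definition}\label{positions}
The \textbf{position} at $p$ of a rung of index $j$, in sheet $i\geq1$, is the following marked cut.
\begin{itemize}
\item If $j\notin J_i$, it is $I_{ij}$ with the run containing $0$.
\item If the rung is inner, it is $I_{ij}$ with the run containing $B_{ij}$.
\item If the rung is outer, the cut is $I_{ij}$ when $j$ is tight and $I_{i,j-1}$ otherwise. The run is the one containing $\nu_{ij}+1$.
\end{itemize}
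In the clock, the positions of $a_j$ and $b_j$ are the factorizations of $h_j$ through $L_j$ and $R_j$, respectively.
\end{definition}

The run in the third case is outer. Indeed, $I_{i,j-1}\subseteq[0,\nu_{ij}]$, and $\lambda_{ij}\geq\nu_{ij}+2$ when $j$ is tight.

\begin{lemma}
The position of each rung in each sheet $i\geq1$ is monotone in $p$.
\end{lemma}

\begin{proof}
Let $p\leq p'$. The cuts increase, and in the first two cases the runs clearly intersect. In the third case, it suffices to show that $[\nu_{ij}+1,\nu'_{ij}+1]$ is disjoint from the cut used at $p$. This interval misses $I_{i,j-1}$. If $j$ is tight for $p$, then it is tight for $p'$, so $\lambda_{ij}\geq\lambda'_{ij}>\nu'_{ij}+1$ and the interval also misses $B_{ij}$.
\end{proof}

By Lemma~\ref{cuts}(2), the positions of a rung $r$ define a functor
\[ (u_r,v_r)\maps\PP\to S(X,A_r)\times S(A_r,Y). \]
Put $W_r=u_rv_r$. We write $\langle r\rangle$ for the pseudonatural transformation $\langle u_r,r,v_r\rangle\maps FW_r\To FW_r$.

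\subsection{Gluing the Two Orders}

\begin{proposition}\label{functor}
There is a functor $D$ as in Theorem~\ref{family}, with the following properties.
\begin{enumerate}
\item The $2$-cell $D(p)$ applies each $\langle r\rangle$ once, in order of increasing index, with $b_j$ before $a_j$ exactly when $j\in\sigma$. Its other factors are images under $F$ of the $2$-cells given by inclusions of cuts and by the clock.
\item For $p\leq p'$, the $3$-cell $D(p\leq p')$ is a pasting, in the hom-bicategory, of $3$-cells involving at most one rung and of $3$-cells involving only the rungs $a_j,b_j$ for some $j\in\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j$. The up-sets
\[ \PP^a=\{p: j\notin\sigma\},\qquad \PP^b=\{p: j\in\tau\} \]
cover $\PP$. On $\PP^a$, the cut of $a_j$ is contained in the cut of $b_j$ in every sheet. For $i\geq2$ this always holds, and for $i=1$ the cuts are equal because $j$ is tight. So on $\PP^a$ we have a pseudonatural transformation
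\[
\Theta^a\maps\; FW_{j-1}\To FW_{a_j}\overset{\langle a_j\rangle}{\Longrightarrow}FW_{a_j}\To FW_{b_j}\overset{\langle b_j\rangle}{\Longrightarrow}FW_{b_j}\To FW_j .
\]
Its unlabelled arrows come from inclusions of cuts, and the first also advances the clock. On $\PP^b$ the reverse containment holds, and we define $\Theta^b$ in the same way with $b_j$ first.

On $\PP^a\cap\PP^b$, the index $j$ is tight in every sheet with $j\in J_i$, so $W_{a_j}=W_{b_j}=W_j$. Moreover, in every sheet the position of $a_j$ is equal to or to the left of the position of $b_j$. This is clear in the clock and when $j\notin J_i$. When $j\in J_i$, the outer run precedes the inner run. This puts $a_j$ on the left for $i\geq2$, and also for $i=1$, where both the roles of the rungs and the words are reversed.

Lemma~\ref{cuts}(2) now gives a functorial factorization $W_j=uvw$ through $A_{a_j}$ and $A_{b_j}$. By Proposition~\ref{insertion}, there is an invertible modification $\Theta^a\cong\Theta^b$ on $\PP^a\cap\PP^b$.

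Transport $\Theta^b$ along the components of this modification at points of the intersection, and along identities elsewhere. The two transformations then agree on the intersection. Every chain of $\PP$ lies in one of the two up-sets, so they glue to a pseudonatural transformation $\Theta_j\maps FW_{j-1}\To FW_j$ on all of $\PP$. Its component at $p$ has $b_j$ first exactly when $j\in\sigma$.

Finally, form the composite
\[ \Theta_1\,;\cdots;\Theta_n\,;F(W_n\To W_\top). \]
This is a pseudonatural transformation between the images under $F$ of two constant functors. Let $D(p)$ be its component at $p$. After cancelling the unit constraints, its pseudonaturality cells are invertible $3$-cells from $D(p)$ to $D(p')$. The axioms of a pseudonatural transformation say that these form a functor.

Property (1) holds by construction. The $3$-cell $D(p\leq p')$ is pasted from the pseudonaturality cells of the individual factors, together with the gluing modification for each $j\in\sigma\setminus\sigma'$. This gives (2).
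\end{proof}

\section{A Strictly Monoidal Model}\label{sec-model}

It remains to show that Trimble's axioms impose no further relations on this family. We do so by evaluating it in an example.

\begin{theorem}\label{model}
There is a model of the generators of $\T_K$, consisting of
\begin{itemize}
\item a $\Gray$-category $M$ containing $S$, given in Proposition~\ref{gray},
\item a strictly monoidal $\Gray$-category $\M$ containing $M$, and a strict morphism $e\maps\T_K\to\M$, given in Proposition~\ref{monoid}.
\end{itemize}
For each $p\in\PP$ there is a homomorphism $\Aut(eD(p))\to\pi_1|K|$ such that the composite
\[ \pi_1|K|\to\Aut(D(p))\to\Aut(eD(p))\to\pi_1|K| \]
is the identity.
\end{theorem}

The proof is completed at the end of the section.

\subsection{Strings and Their Schedules}

A \textbf{rung step} is a triple $(u,r,v)$, where $r$ is a rung and $u,v$ are $1$-cells of $S$ composable at $A_r$. We regard it as an arrow from $uv$ to itself. A \textbf{string} is a composable sequence
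\[ f_0\,;(u_1,r_1,v_1)\,;f_1\,;\cdots;(u_m,r_m,v_m)\,;f_m \]
in which the $f_l$ are $2$-cells of $S$. Strings are composed by concatenating them and composing the adjacent $2$-cells. They are whiskered factor by factor.

Let $\sim$ be the least equivalence relation on strings which is compatible with composition and contains the \textbf{slides}
\[ (u,r,v)\,;fg\;\sim\;fg\,;(u',r,v')\qquad(f\maps u\To u',\ g\maps v\To v') \]
and the \textbf{swaps}
\[ (u,r,vw)\,;(uv,r',w)\;\sim\;(uv,r',w)\,;(u,r,vw). \]
This relation is also compatible with whiskering.

\begin{definition}
Let $\phi$ be a string in which no rung is repeated, and let $E$ be its set of rungs. A \textbf{schedule} for $\phi$ is a function $t\in\mathbb R^E$ such that every linear order on $E$ along which $t$ is weakly increasing is the order of the rungs in some string $\psi\sim\phi$. We write $\Omega(\phi)\subseteq\mathbb R^E$ for the space of schedules. The \textbf{chamber} $\Omega_0(\phi)$ consists of the functions which are strictly increasing in the order of $\phi$ itself.
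\end{definition}

The space $\Omega(\phi)$ depends only on the equivalence class of $\phi$. The chamber is a nonempty convex subset of it. Both are invariant under adding a constant.

\begin{proposition}\label{gray}
There is a $\Gray$-category $M$ consisting of
\begin{itemize}
\item the objects and $1$-cells of $S$,
\item strings as $2$-cells,
\item for $\phi\sim\psi$ without repeated rungs, the homotopy classes of paths in $\Omega(\phi)$ from $\Omega_0(\phi)$ to $\Omega_0(\psi)$ as $3$-cells, the endpoints being free to move in these chambers,
\item for $\phi\sim\psi$ with a repeated rung, a unique $3$-cell,
\end{itemize}
and no other $3$-cells. The strings without rungs give a $\Gray$-functor $S\to M$.
\end{proposition}

\begin{proof}
Let $\phi\maps u\To u'$ and $\psi\maps v\To v'$ be strings composable along an object. Any factor of $\phi$ can be moved past any factor of $\psi$, by a slide, a swap, or the interchange law in $S$. Hence $\phi v\,;u'\psi\sim u\psi\,;\phi v'$, and every shuffle of the two sequences of rungs occurs in this class. When no rung is repeated, it follows that
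\begin{equation}\label{shuffle}
\Omega(\phi)\times\Omega(\psi)\subseteq\Omega(\phi v\,;u'\psi).
\end{equation}

A repeated rung persists under every operation. Whenever one occurs, the value of the operation on $3$-cells is forced and the axioms are automatic. We may therefore assume that none occurs. The operations are then as follows.
\begin{itemize}
\item Composition along a $2$-cell is concatenation of paths.
\item Composition along a $1$-cell takes paths $t(s)$ and $t'(s)$ to the path $(t(s),t'(s)+c)$, where $c$ is large enough that all rungs of the first string come before all rungs of the second.
\item Whiskering is induced by the inclusion $\Omega(\phi)\subseteq\Omega(u\phi v)$.
\item The interchanger $\Sigma_{\phi,\psi}$ is the path $(t,t'+c)$, where $t\in\Omega_0(\phi)$, $t'\in\Omega_0(\psi)$, and $c$ decreases from a large positive value to a large negative value. It lies in the required space by~\eqref{shuffle}.
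\end{itemize}
Up to homotopy, these do not depend on the choices made. The first two operations make each hom a $2$-category, and whiskering is a strictly associative and unital action by $2$-functors. All $3$-cells are invertible.

The interchanger is compatible with whiskering by its definition. It is an identity if either string has no rungs, since the path then stays in one chamber. Its naturality in a $3$-cell $t(s)$ is witnessed by the square $(s,c)\mapsto(t(s),t'+c)$, using~\eqref{shuffle}. Finally, $\Sigma_{\phi;\phi',\psi}$ equals the pasting of $\Sigma_{\phi,\psi}$ and $\Sigma_{\phi',\psi}$, because both are represented by paths with the same endpoints in the convex set $\Omega_0(\phi;\phi')\times\Omega_0(\psi)$. The same arguments apply in the second variable.

These are the axioms of a $\Gray$-category. The last assertion holds because interchangers of strings without rungs are identities.
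\end{proof}

Equivalent strings have the same number of rungs, and a string without rungs is equivalent only to itself. Thus the only equivalence $2$-cells of $M$ are the invertible $2$-cells of $S$, which are identities.

\subsection{The Monoidal Structure}

\begin{proposition}\label{monoid}
There are a strictly monoidal $\Gray$-category $\M$ having $M$ as a summand, and a strict morphism $e\maps\T_K\to\M$, such that $e\circ F$ acts on cells as the inclusion $S\to M$, and $e\langle u,r,v\rangle=(u,r,v)$.
\end{proposition}

\begin{proof}
For $0\leq i\leq j\leq N$, put $M_{ij}=C_i\times\cdots\times C_j$, except that $M_{0N}=M$. Let
\[ \M=\{\mathbf 1\}\sqcup\{\mathbf 0\}\sqcup\coprod_{i\leq j}M_{ij}, \]
where the first two summands are terminal $\Gray$-categories. The object $\mathbf 1$ is a strict unit. The product $M_{ij}\times M_{j+1,l}\to M_{il}$ is juxtaposition, followed by $S\to M$ when $(i,l)=(0,N)$. All remaining products are constant at $\mathbf 0$.

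A triple product without units is constant at $\mathbf 0$ unless its three ranges of indices are consecutive. In that case both bracketings are juxtaposition. So the product is strictly associative.

Define $e$ on $\T_0$ by sending the generators of $C_i$ to themselves in $M_{ii}=C_i$. By Proposition~\ref{lift}, and since $e$ preserves the tensor product, $e\circ F$ acts as the inclusion. In particular $eFA_r=A_r$, so we may extend $e$ to $\T_K$ by $e(r)=(1,r,1)$. The two outer factors of $\langle u,r,v\rangle$ are equivalences, so $e$ sends them to identities.
\end{proof}

Consequently, $eD(p)$ is the string whose rung steps have the positions of Definition~\ref{positions}, and whose other factors are given by inclusions of cuts and by the clock.

\subsection{Counting Zigzags}

\begin{proposition}\label{count}
Let $\phi\sim eD(p)$. Then the set of indices $j$ for which $b_j$ precedes $a_j$ in $\phi$ is a face of $K$.
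\end{proposition}

\begin{proof}
First consider the clock. Each intermediate $1$-cell is some $h_j$, the index never decreases along the string, and a rung of index $j$ can only be applied at $h_j$. So the rungs of $\phi$ occur in order of increasing index. Moreover, a swap can only involve a pair $a_j,b_j$, with $a_j$ on the left.

Now fix a sheet $i\geq1$. A \emph{marking} of $\phi$ assigns a marked cut $(I_r,\rho_r)$ to each rung, subject to three conditions: the cuts increase along $\phi$; the runs give the $i$th coordinates of the rung steps; and the successive inclusions from $\bot$ to $\top$ give the $i$th coordinates of the other factors.

For $j\in J_i$, write ${\rm in}_j$ and ${\rm out}_j$ for the runs of the inner and outer rungs of index $j$. If an inner rung $r$ precedes an outer rung $r'$, then $\rho_r\subseteq I_r\subseteq I_{r'}$. The two runs are therefore disjoint intervals, and can be compared. Call the marking \emph{good} if
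\begin{itemize}
\item[(a)] ${\rm out}_j<{\rm in}_j$ whenever the inner rung of index $j$ precedes the outer one, and
\item[(b)] ${\rm in}_j<{\rm out}_{j'}$ whenever $j<j'$ in $J_i$.
\end{itemize}

The positions at $p$ are a good marking of $eD(p)$. In case (a) the index is tight, so $\nu_{ij}+1<\lambda_{ij}$. In case (b) we have $\mu_{ij}<\nu_{ij'}+1$. We show that the existence of a good marking is preserved by slides and swaps, in either direction.

A slide is a succession of slides of a single step in a single sheet. Steps in other sheets do not affect the marking. For a step in sheet $i$, parts (1) and (3) of Lemma~\ref{cuts} give a new marking in which only one marked cut has changed, and its new run intersects its old run. The intervals compared in (a) and (b) are disjoint both before and after this change. Their order is therefore unchanged.

In a swap of $a_j$ and $b_j$, the factor between the two rungs is an identity, so their cuts coincide. The same marked cuts then form a marking of the new string. Condition (b) is unaffected. If $j\in J_i$, the fact that $a_j$ is on the left says exactly that ${\rm out}_j<{\rm in}_j$, so (a) holds as well.

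Thus $\phi$ has a good marking. Write $J_i=\{j_1<\cdots<j_m\}$, and suppose that the inner rung comes first for every one of these indices. Then
\[ {\rm out}_{j_1}<{\rm in}_{j_1}<{\rm out}_{j_2}<\cdots<{\rm out}_{j_m}<{\rm in}_{j_m}. \]
Every outer run contains an odd number, since the neighbors of an even number outside a cut are also outside it. We obtain $m$ distinct positive odd numbers less than $2k_i+1$. There are only $k_i=m-1$ such numbers, which is a contradiction.

For $i=1$, this shows that the set in the statement is nonempty. For $i\geq2$, it shows that the set does not contain $J_i$. Hence the set is a face.
\end{proof}

\subsection{The Retraction}

\begin{proof}[Proof of Theorem~\ref{model}]
The poset $\PP$ is connected, so all the strings $eD(p)$ are equivalent. Let $\Omega$ be their common space of schedules, and choose a point $t_p$ in the chamber of each. By the definition of $M$, we have $\Aut(eD(p))=\pi_1(\Omega,t_p)$.

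For $t\in\Omega$, put
\[ d_j(t)=\max\bigl(t(a_j)-t(b_j),\,0\bigr). \]
Order the rungs so that $t$ is weakly increasing, placing $a_j$ before $b_j$ whenever their times are equal. Proposition~\ref{count} shows that $\{j: d_j(t)>0\}$ is a nonempty face. So there is a continuous map
\[ \kappa\maps\Omega\to|K| \]
with barycentric coordinates $d_j/(d_1+\cdots+d_n)$. Applying $e$ and $\kappa$ to $D$ gives a functor from $\PP$ to the fundamental groupoid of $|K|$.

By Proposition~\ref{functor}(1), the point $\kappa(t_p)$ lies in the simplex $\sigma$, and hence in the simplex $\tau$. Now let $p\leq p'$. Whiskering a $3$-cell of $M$ by strings gives a path in which only the rungs of that $3$-cell can change order. By Proposition~\ref{functor}(2), the $3$-cell $eD(p\leq p')$ is therefore represented by a path along which $a_j$ precedes $b_j$ for every $j\notin\sigma$. The image of this path lies in the closed simplex $\sigma$, and hence in the closed simplex $\tau'$.

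Closed simplices are convex. So the segments from the points $\kappa(t_p)$ to the barycenters of the simplices $\tau$ form a natural isomorphism from our functor to the one induced by $\tau\maps\PP\to K$. Thus the composite
\[ \pi_1(\PP,p)\to\Aut(D(p))\to\pi_1(\Omega,t_p)\to\pi_1|K| \]
is the isomorphism induced by $\tau$, as required.
\end{proof}

\section{Proofs of the Main Results}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Triangulate a finite presentation complex of $G$ to obtain $K$ with $\pi_1|K|\cong G$. Regard $\T_K$ as a one-object tetracategory, and take the cell $D(p)$ for any $p\in\PP$. Theorems~\ref{family} and~\ref{model} exhibit $G$ as a retract of its automorphism group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{undecidable}]
By the theorem of Novikov and Boone~\cite{No,Bo}, there is a finitely presented group $G$ with unsolvable word problem. Fix expressions for the images in $\Aut(D)$ of its generators and their inverses. Substitution turns each word into an expression for a constraint automorphism of $D$. This automorphism is the identity if and only if the word is trivial in $G$.
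\end{proof}

\begin{proof}[Proof of Corollary~\ref{universal}]
Apply Theorem~\ref{main} to Higman's finitely presented group containing every finitely presented group~\cite{Hi61}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
Let $G$ be a nontrivial finitely presented group with no nontrivial finite quotient~\cite{Hi51}. Finitely generated matrix groups over a field are residually finite~\cite{Mal}, so every homomorphism from $G$ to a finite group or a matrix group is trivial. A nontrivial element of $G$ thus gives a nontrivial constraint automorphism of $D$ which becomes an identity under every interpretation of the stated kind.
\end{proof}

\begin{remark}\label{robust}
We used only three facts about monoidal tricategories. They are the models of an essentially algebraic theory. They have an underlying tricategory and tensor trifunctor, preserved by strict morphisms. They include the strictly monoidal $\Gray$-categories.

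The results therefore hold for every theory with these properties. One may delete Trimble's $K_6$ and $U_{5,i}$ axioms, or add the unit axioms $U_{5,1}$ and $U_{5,5}$ which he omits. One may even restrict to strictly monoidal $\Gray$-categories. In particular, making the tensor product strictly associative and unital does not make the coherence problem decidable.
\end{remark}

\appendix
\section{Braids and Tricategories}\label{appendix}

Let $\Gamma$ be the free $\Gray$-category on a computad with generators of dimension at most two. Its $2$-cells are composable sequences of steps, and its $3$-cells are composites of exchanges; see~\cite{FoMi}. Call an exchange \textbf{positive} if the left generator comes first in its source. A given sequence admits at most one positive exchange of its $i$th and $(i+1)$st steps, which we denote by $s_i$.

Regard the braid category as a doubly degenerate $\Gray$-category. Sending every generating $2$-cell to a single strand defines a $\Gray$-functor on $\Gamma$. It sends $s_i$ to the Artin generator in which the $i$th strand passes in front. The image of a $3$-cell is its \textbf{braid}. The braid of a $3$-cell in a free tricategory is the braid of its image in $\Gamma$.

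\subsection{The Braid Criterion}

\begin{proposition}\label{graybraids}
Parallel $3$-cells of $\Gamma$ with the same braid are equal.
\end{proposition}

\begin{proof}
Suppose that $s_i$ and $s_j$ are both defined at some sequence. If $|i-j|\geq2$, then $s_is_j$ and $s_js_i$ are defined there and are equal, by interchange in the hom-$2$-category. If $|i-j|=1$, the three generators involved lie side by side. Then $s_is_js_i$ and $s_js_is_j$ are defined and are equal, by naturality of the interchanger.

Each of the following replacements can therefore be made in a path of exchanges without changing its composite:
\begin{align*}
s_i^{-1}s_i&\leadsto 1,\\
s_i^{-1}s_j&\leadsto s_js_i^{-1} &&(|i-j|\geq2),\\
s_i^{-1}s_j&\leadsto s_js_is_j^{-1}s_i^{-1} &&(|i-j|=1).
\end{align*}
These are the rules of Dehornoy's word reversing. By~\cite{De97,De11}, every braid word reverses to a word $\alpha\beta^{-1}$ with $\alpha,\beta$ positive. Moreover, if positive words $\alpha,\beta$ represent the same braid, then $\beta^{-1}\alpha$ reverses to the empty word.

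A closed path with trivial braid is thus equal to $\alpha\beta^{-1}$, where $\alpha$ and $\beta$ are parallel positive paths with the same braid. Reversing the path $\beta^{-1}\alpha$ shows that $\alpha=\beta$ as $3$-cells. So the closed path is an identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{braids}]
For every tricategory $\T$, Guthmann~\cite{Gut} constructs strict triequivalences $\T\leftarrow\widehat\T\to\T^{\rm st}$, where $\T^{\rm st}$ is a $\Gray$-category. Here $\widehat\T$ is the tricategory of formal composites, and the first map evaluates them. Objects lift along it, and so do $1$-cells and $2$-cells with prescribed lifts of their sources and targets.

If $\T$ is free on a computad, lifting the generators gives a strict section $\T\to\widehat\T$. The composite $\T\to\T^{\rm st}$ is then strict and faithful on $3$-cells. It factors through $\Gamma$, so $\T\to\Gamma$ is faithful on $3$-cells, and Proposition~\ref{graybraids} applies. The braid can be computed from an expression, and the word problem for braids is solvable.
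\end{proof}

\subsection{Coherence for the Sheets}

\begin{proposition}\label{thin}
In the free $\Gray$-category on the generators of a sheet $C_i$, parallel $3$-cells are equal.
\end{proposition}

\begin{proof}
The clock admits no exchanges, since its generating $2$-cells cannot be placed side by side. By mirror symmetry, it remains to treat $Z$.

To a sequence of steps we associate a decorated word, in which each step $g$ leaves a symbol $\bullet_g$, regarded as a loop at $L$. Begin with the source word. A cup $g$ inserts $y\,\bullet_g\,x$, and a cap $g$ replaces $xy$ by $\bullet_g$. Erasing the symbols recovers the actual word at each stage. The rules are unambiguous, because both act at an occurrence of $R$, where there are no symbols.

An exchange does not change the final decorated word, and its left generator has the earlier of the two symbols. So along any path of exchanges, the order of the symbols gives a fixed linear order on the strands of the braid. At each crossing, the earlier strand passes in front.

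For a closed path the braid is pure, since the order of the symbols is determined by the sequence of steps. Its strands can be placed in separate parallel planes, so it is trivial. The result follows from Proposition~\ref{graybraids}.
\end{proof}

\end{document}
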